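\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\F{{\mathbf{F}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\R{{\mathbf{R}}}
\newcommand\ep{\epsilon}
\newcommand\vol{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[A sharp characterization of incomplete sequences]
{A sharp characterization of incomplete sequences in vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence in an abelian group is incomplete if its subsequence sums miss an element of the group. Nguyen and Vu proved that an incomplete sequence in $\F_p^d$ splits into at most $\alpha p$ exceptional terms and blocks of size $\lfloor\ep p\rfloor$, each lying in a translate of one subspace. We show that one can take $\ep=(c\alpha/(\sqrt d\log^6(2d)))^{d+1}$, and that both the power of $\alpha$ and the power of $d$ are optimal.

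We also give a characterization which has a converse: after the deletion of $O(d^4p^{d/(d+1)})$ terms, incompleteness is witnessed by a zonotope of dimension at most $d$ whose lattice points miss a residue class modulo $p$. The order $p^{d/(d+1)}$ is optimal for every $d$. Both results come from a structure theorem for subsequence sums in an arbitrary abelian group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a {\it sequence} is a finite multiset $A$ in an abelian group $G$. We write $m^\ast A$ for the set of sums of exactly $m$ terms of $A$, and put
$$S_A:=\bigcup_{m\ge1}m^\ast A,\qquad \Sigma(A):=S_A\cup\{0\}.$$
The sequence is {\it incomplete} when $S_A\ne G$, and {\it $m$-incomplete} when $m^\ast A\neq G$. This paper is about the following problem, in which $p$ is a prime.

\begin{question}
What do the incomplete and the $m$-incomplete sequences in $\F_p^d$ look like?
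\end{question}

For $d=1$, Nguyen and Vu \cite{NV1} showed that an incomplete sequence becomes, after a dilation and the deletion of $p^{12/13+o(1)}$ terms, a sequence of integers whose absolute values add up to less than $p$. For general $d$, building on Alon and Dubiner \cite{AD}, they proved the following.

\begin{theorem}[Nguyen and Vu, \cite{NV2}]\label{thm:NV}
Given $d$ and $\alpha,\beta>0$, there is $\ep>0$ with the following property. Let $p$ be large, and let $A$ be a sequence in $\F_p^d$ which is $m$-incomplete for all $m\le\beta p$. Then there are a subspace $H$ and a partition $A=A_0\cup A_1\cup A_2\cup\cdots$ such that, with $\ell=\lfloor\ep p\rfloor$,
\begin{itemize}
\item[(P1)] $|A_0|\le\alpha p$;
\item[(P2)] each $A_i$ with $i\ge1$ has $\ell$ terms and lies in a translate of $H$;
\item[(P3)] $m^\ast A_0$ contains a translate of $H$ for some $1\le m\le|A_0|$.
\end{itemize}
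\end{theorem}

Finer decompositions were found later by Zakharov \cite{Za} and by Pohoata and Zakharov \cite{PoZ}, in their work on the Erd\H{o}s-Ginzburg-Ziv and Olson constants. These also discard a fixed proportion of the terms, and need $p$ to be large in terms of all the other parameters.

Theorem \ref{thm:NV} leaves two matters open. It gives no value for $\ep$. It also has no converse, since many complete sequences admit such a partition. We take these up in turn.

\vskip2mm
{\bf The size of the blocks.} In our first result $d$ and $\alpha$ may depend on $p$.

\begin{theorem}[Partition with optimal block size]\label{thm:partition}
There is an absolute constant $C$ such that the following holds with $\kappa=C\sqrt d\log^6(2d)$. Let $p$ be a prime, $d\ge1$, $0<\alpha\le1$, and let $\ell$ be an integer with
$$1\le\ell\le(\alpha/\kappa)^{d+1}p.$$
Then every non-empty sequence in $\F_p^d$ has a partition satisfying {\rm(P1)--(P3)} for some subspace $H$.
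\end{theorem}

If the sequence is $m$-incomplete for all $m\le\alpha p$, then $H$ is proper by (P3). The next result limits the block size from above.

\begin{theorem}[Larger blocks are impossible]\label{thm:blocks}
Let $p\ge5$, $1/p\le\alpha\le1$ and $1\le j\le d$, and assume that $M:=\lfloor\sqrt j/(12\alpha)\rfloor$ lies in $[1,p]$. There is an incomplete sequence in $\F_p^d$ for which {\rm(P1)--(P3)} force
$$\ell\le M^{j-1}\lceil2\alpha p/M^d\rceil.$$
\end{theorem}

Let $\ep^\ast$ be the supremum of the admissible $\ep$ in Theorem \ref{thm:NV}. Taking $j=1$ and $j=\lceil d/\log d\rceil$, we find that, whatever $\beta$ is,
\begin{align*}
\ep^\ast&=\Theta_d(\alpha^{d+1})&&\text{for fixed $d$ and $\alpha\le1/12$,}\\
\ep^\ast&=d^{-(1/2+o(1))d}&&\text{for fixed $\alpha\le1$ and $d\to\infty$.}
\end{align*}
For fixed $d$, the two theorems match up to a constant factor all the way down to blocks of bounded size, where $|A_0|=O_d(p^{d/(d+1)})$.

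\vskip2mm
{\bf A characterization with a converse.} Suppose that a vector $v_a\in\Z^n$ is attached to each term $a$ of a sequence $B$. The {\it zonotope} of $B$ is
$$Z(B):=\Big\{\sum_{a\in B}\lambda_av_a\ \Big|\ 0\le\lambda_a\le1\Big\},$$
and $Z_m(B)$ is defined in the same way with the extra condition $\sum\lambda_a=m$.

A {\it lift} of a sequence $B$ in $\F_p^d$ consists of a surjective linear map $\pi:\F_p^d\to\F_p^n$ and vectors $v_a\in\Z^n$ which reduce to $\pi(a)$ modulo $p$. We call $B$ {\it geometrically incomplete} if, for some lift, $Z(B)\cap\Z^n$ misses a residue class modulo $p\Z^n$. Using $Z_m(B)$ instead, we define {\it geometrically $m$-incomplete} sequences. For $d=1$, the first notion says that a dilate of $B$ is represented by integers with $\sum|v_a|<p-1$.

Clearly a geometrically incomplete sequence is incomplete, and likewise for $m$-incompleteness. Up to a few terms there are no other examples.

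\begin{theorem}[Characterization of incomplete sequences]\label{thm:char}
There is an absolute constant $C$ such that the following holds for all $p$ and $d$, with $k=\lceil Cd^4p^{d/(d+1)}\rceil$. Let $A$ be a sequence in $\F_p^d$.
\begin{itemize}
\item[(i)] If $A$ is incomplete, then one can delete at most $k$ terms so that the rest is geometrically incomplete.
\item[(ii)] If $A$ is $m$-incomplete and $k\le m\le|A|-k$, then one can delete at most $k$ terms so that the rest is geometrically $m'$-incomplete for some $m-k\le m'\le m$.
\end{itemize}
\end{theorem}

\vskip2mm
{\bf Arbitrary groups.} Theorems \ref{thm:partition} and \ref{thm:char} rest on a statement about all sequences in all abelian groups. A {\it model of rank $s$} of a sequence $A'$ in $G$ consists of a subgroup $H$, a homomorphism $\varphi:\Z^s\to G$, and vectors $v_a\in\Z^s$ with $a\in\varphi(v_a)+H$ for every term $a$ of $A'$. For $B\subset A'$ put
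$$R(B):=H+\varphi(Z(B)\cap\Z^s),$$
so that $\Sigma(B)\subset R(B)$. Given a partition $A=A_0\cup A'$, we call the model {\it exact over $A_0$} if there is $x\in G$ such that
$$x+R(B)\subset\Sigma(A_0\cup B)\qquad\text{for every }B\subset A'.$$
The case $B=\emptyset$ shows that $\Sigma(A_0)$ contains a translate of $H$. In particular $H$ is finite.

\begin{theorem}[Structure of subsequence sums]\label{thm:structure}
There is an absolute constant $C_0$ such that the following holds. Let $r\ge0$ be an integer and $N\ge2$. Let $A$ be a sequence in an abelian group such that $|\Sigma(T)|\le N$ whenever $T\subset A$ and $|T|\le k$. Assume that either
\begin{itemize}
\item $k\ge C_0(r+1)^4N^{1/(r+1)}$, or
\item no element occurs more than $h\ge1$ times in $A$, and $k\ge C_0(r+1)^4(hN)^{1/(r+2)}$.
\end{itemize}
Then there is $A_0\subset A$ with $|A_0|\le k$ such that $A\setminus A_0$ has a model of rank at most $r$ which is exact over $A_0$.
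\end{theorem}

In a finite group one may take $N=|G|$. If $\Sigma(A)\ne G$, exactness gives $R(A\setminus A_0)\ne G$, so this characterizes incomplete sequences in every finite abelian group. Both bounds have the right order.

\begin{theorem}[The number of deleted terms is optimal]\label{thm:sharp}
Fix $r\ge d\ge1$. There is $c>0$ such that for all large $p$ and all integers $h\ge1$ there is a sequence $A$ in $\F_p^d$, with multiplicities at most $h$ and with $\Sigma(A)\ne\F_p^d$, which has the following property. If $A'$ is obtained from $A$ by deleting at most
$$c\min\{p^{d/(r+1)},(hp^d)^{1/(r+2)}\}$$
terms, then $R(A')=\F_p^d$ for every model of $A'$ of rank at most $r$.
\end{theorem}

A lift gives a model of rank at most $d$ with $H=\ker\pi$. So the case $r=d$, $h=p$ shows that $p^{d/(d+1)}$ is the true order in Theorem \ref{thm:char}(i). The same is then true of (ii), from which we derive (i) at the cost of one more term. We do not claim that the factors $\log^6(2d)$, $d^4$ and $(r+1)^4$ above are optimal.

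The closest predecessors of Theorem \ref{thm:structure} concern $\Z$ and $\Z^d$. They are the theorems of Szemer\'edi and Vu \cite{SV} and of Conlon, Fox and Pham \cite{CFP} on progressions in subset sums, and their developments in \cite{PhZ,CHMZ}. The device of rounding a point of a zonotope and correcting the error from a reserve appears in \cite{CFP,PhZ,CHMZ}, and simplices of large volume are used in \cite{CFP} to bound the volume of a zonotope. Rank reduction is central to \cite{SV}. The greedy growth of sumsets goes back to Erd\H{o}s and Heilbronn \cite{EH}; see also \cite{AD}. Our point is that an exact model of logarithmic rank costs only polylogarithmically many terms, and that its rank can then be lowered without losing exactness. For the dependence on $d$ in Theorem \ref{thm:partition} we use the subspace flatness theorem of Reis and Rothvoss \cite{RR}, together with a passage to a densest sublattice in the spirit of \cite{RSD,RR}.

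Section \ref{sec:lemmas} contains the lemmas, and Section \ref{sec:structure} the proof of Theorem \ref{thm:structure}. Theorems \ref{thm:partition} and \ref{thm:char} are deduced in Sections \ref{sec:partition} and \ref{sec:char}. The two constructions are in Section \ref{sec:examples}.

\vskip.2in
\centerline{\bf Notation}
\vskip.1in

{\it Sequences}. Terms are labelled, so equal terms may receive different vectors $v_a$. For $A$ in $\F_p^d$, we let $\hat A$ be the sequence of the pairs $(a,1)$ in $\F_p^d\times\Z$. Thus $(g,m)\in\Sigma(\hat A)$ exactly when $g\in m^\ast A$, where $0^\ast A=\{0\}$. We identify the terms of $\hat A$ with those of $A$, and the finite subgroups of $\F_p^d\times\Z$ with the subspaces of $\F_p^d$.

{\it Convex bodies}. A body $K$ is {\it symmetric} if $K=-K$, and all ellipsoids are symmetric. The volume of a section or a projection is taken in the subspace concerned. In dimension zero, volumes and determinants equal $1$.

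{\it Lattices}. A subspace $W$ is {\it rational} for a lattice $\Lambda$ if it is spanned by $\Lambda\cap W$.

\section{Technical Lemmas}\label{sec:lemmas}

We use the Brunn-Minkowski inequality, and its consequence (Brunn's theorem) that the central section of a symmetric convex body is the largest of all sections parallel to it. The next two results are needed only for Theorem \ref{thm:partition}.

\begin{theorem}[Classical inequalities]\label{thm:classical}\
\begin{itemize}
\item[(a)] {\rm(John \cite{Jo})} If the unit ball of $\R^n$ is the ellipsoid of least volume containing $\pm w_1,\dots,\pm w_m$, then there are $c_i\ge0$ with $\sum c_iw_iw_i^{\top}=I$ and $\sum c_i=n$.
\item[(b)] {\rm(Vaaler \cite{Va})} Every section of $[-1/2,1/2]^n$ by a linear subspace has volume at least $1$.
\item[(c)] {\rm(Rogers and Shephard \cite{RS})} If $K\subset\R^n$ is a symmetric convex body and $P$ is the orthogonal projection with kernel $W$, then $\vol(K\cap W)\vol(PK)\le2^n\vol(K)$.
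\end{itemize}
\end{theorem}

\begin{theorem}[Subspace flatness, \cite{RR}]\label{thm:RR}
For each $D\ge1$ there is $\tau\ge1$, with $\tau=O(\log^3(2D))$, such that the following holds. Let $K$ be a convex body and $\Lambda$ a lattice of full rank in $\R^n$, $n\le D$. If $\vol(PK)\ge\det(P\Lambda)$ for every orthogonal projection $P$ whose kernel is a proper rational subspace, then $\tau K+\Lambda=\R^n$.
\end{theorem}

We record the usual rounding principle.

\begin{fact}\label{fact:round}
Every point $z$ of a zonotope $Z(B)\subset\R^s$ can be written as $\sum\lambda_av_a$ with $0\le\lambda_a\le1$ and with at most $s$ of the $\lambda_a$ outside $\{0,1\}$.
\end{fact}

Indeed, any vertex of the polytope $\{\lambda\in[0,1]^B\mid\sum\lambda_av_a=z\}$ will do.

\begin{lemma}[An exact model of logarithmic rank]\label{lem:start}
Let $n\ge1$, and assume that $|\Sigma(T)|<2^n$ for all $T\subset A$ with $|T|\le20n^4$. Then there is $A_0\subset A$ with $|A_0|\le20n^4$ such that $A\setminus A_0$ has a model of rank less than $n$ which is exact over $A_0$.
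\end{lemma}

\begin{proof}
Put $J=n^2(n+1)$. Starting from $T=\emptyset$, keep adding to $T$ an unused term which multiplies $|\Sigma(T)|$ by more than $1+1/(5J)$, for as long as there is one. As $(1+1/(5J))^{5J}\ge2$, this stops after fewer than $5Jn\le10n^4$ steps, at a subsequence $T_1$. Run the same process afresh in $A\setminus T_1$ to obtain $T_2$. Set
$$A_0=T_1\cup T_2,\quad A'=A\setminus A_0,\quad Y_i=\Sigma(T_i),\quad S=\{0\}\cup\{\pm a\mid a\in A'\}.$$
In this proof $jS$ denotes the $j$-fold sumset. We claim that for some $x$,
\begin{equation}\label{eq:reserve}
x+n^2S\subset\Sigma(A_0).
\end{equation}

The function $g\mapsto|(Y_i+g)\setminus Y_i|$ is even and subadditive, and is at most $|Y_i|/(5J)$ on $S$. So it is at most $|Y_i|/5$ on $JS$. By averaging, for every $P\subset JS$ and $i=1,2$ there is $y_i\in Y_i$ with
\begin{equation}\label{eq:average}
|\{g\in P\mid y_i+g\notin Y_i\}|\le|P|/5.
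\end{equation}
Taking $P=JS$ gives $|JS|\le\frac54|Y_1|<2^{n+1}$. Hence there is $0\le j\le n$ for which $P^-=jn^2S$ and $P=(j+1)n^2S$ satisfy $|P|<2|P^-|$. Choose $y_1,y_2$ as in \eqref{eq:average} for this $P$.

Let $g\in n^2S$. For $b\in P^-$, both $b$ and $g-b$ lie in $P$. Since $2|P|/5<|P^-|$, some $b\in P^-$ has $y_1+b\in Y_1$ and $y_2+g-b\in Y_2$. This proves \eqref{eq:reserve} with $x=y_1+y_2$.

Now let $a_1,\dots,a_s$ be a maximal subsequence of $A'$ whose $2^s$ subsequence sums are distinct. The hypothesis gives $s<n$. Put $H=\{0\}$ and $\varphi(z)=\sum z_ia_i$. By maximality, each term $a$ of $A'$ equals $\varphi(v_a)$ for some $v_a\in\{-1,0,1\}^s$.

Let $B\subset A'$ and $z\in Z(B)\cap\Z^s$. By Fact \ref{fact:round}, $z=w+\sum_{a\in B'}v_a$, where $B'\subset B$ and $w$ is an integer vector with $\|w\|_1\le s^2$. Then $\varphi(w)\in n^2S$, and \eqref{eq:reserve} gives $x+\varphi(z)\in\Sigma(A_0\cup B)$.
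\end{proof}

In the next two lemmas, $(H,\varphi,v)$ is a model of $A'$ of rank $s$ which is exact over $A_0$, and $\Lambda=\varphi^{-1}(H)$.

\begin{lemma}[Dividing out a subspace]\label{lem:quotient}
Let $W\subset\R^s$ be a subspace which is rational for $\Z^s$. Let $T\subset A'$, $z_0\in\Z^s$ and $F\subset W$ satisfy
$$z_0+F\subset Z(T),\qquad F+(\Lambda\cap W)=W.$$
Then $A'\setminus T$ has a model of rank $s-\dim W$, with subgroup $H'=H+\varphi(\Z^s\cap W)$, which is exact over $A_0\cup T$.
\end{lemma}

\begin{proof}
Write $\Z^s=(\Z^s\cap W)\oplus\Gamma$, and let $P$ be the projection along $W$ onto the span of $\Gamma$. The new model consists of $H'$, the restriction of $\varphi$ to $\Gamma$, and the vectors $Pv_a$.

Let $B\subset A'\setminus T$, let $y\in Z(B)$ have $Py\in\Gamma$, and let $g\in\varphi(Py)+H'$. There is $z\in\Z^s$ with $Pz=Py$ and $g\in\varphi(z)+H$. Since $z-y\in W$, we can write $z-y=f+u$ with $f\in F$ and $u\in\Lambda$. Then
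$$z_0+z-u=(z_0+f)+y\in Z(T\cup B)\cap\Z^s.$$
Thus $\varphi(z_0)+g\in R(T\cup B)$ in the old model, and $x+\varphi(z_0)+g\in\Sigma(A_0\cup T\cup B)$.
\end{proof}

The subsequence $T$ will always be chosen as follows. Given $q\ge1$, remove subsequences $T_0,T_1,\dots,T_q$ from $A'$ one after another. The vectors of $T_i$ are to form a basis of the span of all the vectors still present, and among such bases they are to span a parallelepiped of the largest volume. We say that $T=T_0\cup\dots\cup T_q$ is obtained by {\it peeling}. It has at most $s(q+1)$ terms.

\begin{fact}\label{fact:minors}
If the vectors $v_a$, $a\in A'\setminus T$, are written in the basis $T_i$, then every minor of the resulting matrix has absolute value at most $1$.
\end{fact}

This holds because exchanging $t$ vectors of $T_i$ for $t$ of these vectors multiplies the volume by the absolute value of the corresponding minor.

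\begin{lemma}[Rank reduction]\label{lem:reduce}
Let $s,q\ge1$, let $T$ be obtained by peeling, and let $\nu$ be the number of distinct elements of $A'\setminus T$. Then one of the following holds.
\begin{itemize}
\item[(a)] $A'\setminus T$ has a model of rank less than $s$ which is exact over $A_0\cup T$.
\item[(b)] $R(T)$ contains at least $q^s\max\{1,3^{-s}\nu/|H|\}$ cosets of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
If the vectors of $A'\setminus T$ span a proper subspace $V$, then restricting $\varphi$ to $\Z^s\cap V$ gives (a). So assume that they span $\R^s$. Then each $T_i$ is a basis of $\R^s$.

There are at least $\nu/|H|$ distinct vectors $v_a$ with $a\in A'\setminus T$. By Fact \ref{fact:minors} they lie in $\sum_{a\in T_i}[-v_a,v_a]$. This parallelepiped contains at most $3^s$ points of each coset of the lattice generated by $T_i$, and the index of that lattice in $\Z^s$ is $\vol Z(T_i)$. Hence
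$$\vol Z(T_i)\ge\mu:=\max\{1,3^{-s}\nu/|H|\}.$$
By the Brunn-Minkowski inequality, $Z'=Z(T_1\cup\dots\cup T_q)$ has volume at least $q^s\mu$. A uniform random point $y\in Z(T_0)$ is uniform modulo $\Z^s$, so $y+Z'$ contains $\vol Z'$ lattice points on average. Therefore $|Z(T)\cap\Z^s|\ge q^s\mu$.

If these lattice points are distinct modulo $\Lambda$, we have (b). Otherwise $Z(T)$ contains lattice points $z_0$ and $z_0+u$ with $0\ne u\in\Lambda$. Lemma \ref{lem:quotient}, with $W=\R u$ and $F=[0,u]$, gives (a).
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

Put $X=N^{1/(r+1)}$ under the first assumption and $X=(hN)^{1/(r+2)}$ under the second. Let $n=\lfloor\log_2N\rfloor+1$, so that $n\le2(r+1)(1+\log_2X)$. We begin with the model of Lemma \ref{lem:start}. As long as the current rank $s$ exceeds $r$, we peel with
$$q=\lfloor3X^{(r+1)/s}\rfloor+1$$
and move $T$ to $A_0$. If at most $X$ terms remain, we move these to $A_0$ too and stop, since the empty sequence has an exact model of rank $0$ with $H=\{0\}$. Otherwise we shall see that the rank can be lowered.

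As each rank occurs at most once, the number of terms moved to $A_0$ never exceeds
$$20n^4+X+\sum_{s=r+1}^n5sX^{(r+1)/s}\le20n^4+X+5(2r+2)^2X+5n^2X^{1/2}.$$
Here we have split the sum at $s=2r+2$. The right hand side is $O((r+1)^4X)$, so it is at most $k$ if $C_0$ is large. This justifies the use of Lemma \ref{lem:start}. By exactness it also shows that, at every step,
$$|R(T)|\le|\Sigma(A_0\cup T)|\le N.$$

Suppose that more than $X$ terms remain after peeling. Then $\nu\ge1$, and under the second assumption $\nu\ge X/h$. In both cases $X^{r+1}\nu\ge N$. Alternative (b) of Lemma \ref{lem:reduce} would give $|R(T)|\ge(q/3)^s\nu>N$. So (a) holds, and the rank drops. \qed

\section{Proof of Theorem \ref{thm:partition}}\label{sec:partition}

Dividing out one line at a time would lose a power of $d$. We therefore peel only once, and divide out a whole subspace. In this section $D=d+16$, and $\tau=O(\log^3(2d))$ is the constant of Theorem \ref{thm:RR} for this $D$.

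\subsection{The peeled zonotope is large}

\begin{lemma}\label{lem:ellipsoid}
Let $v_a\in\Z^s$ for $a\in A'$, where $s\le D$, and let $T=T_0\cup\dots\cup T_q$ be obtained by peeling. Assume that the vectors of $A'\setminus T$ span a space $V\ne\{0\}$. Then there are an ellipsoid $E\subset V$ containing these vectors, a symmetric convex body $Q\subset V$ and a point $z_0\in\Z^s$ such that
\begin{itemize}
\item $z_0+qQ\subset Z(T)$;
\item $\sqrt DE$ is covered by $200^D$ translates of $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the ellipsoid of least volume in $V$ containing all $\pm v_a$, $a\in A'\setminus T$. Identify $V$ with $\R^n$ so that $E$ is the unit ball, and let $c_a$ be the weights of Theorem \ref{thm:classical}(a).

Fix $1\le i\le q$, let $j=|T_i|$, and let $M:V\to\R^j$ give the coordinates in the basis $T_i$. Then $MM^{\top}=\sum c_a(Mv_a)(Mv_a)^{\top}$. By the Cauchy-Binet formula and Fact \ref{fact:minors}, every principal $t\times t$ minor of $MM^{\top}$ is at most $(\sum c_a)^t/t!\le e^n$. Summing over the principal minors,
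$$\det(I+M^{\top}M)=\det(I+MM^{\top})\le2^je^n\le(2e)^D.$$
Apply Theorem \ref{thm:classical}(b) to the graph of $M$. It shows that
$$Q_i:=\{y\in V\mid(y,My)\in[-1/2,1/2]^{n+j}\}$$
has volume at least $\det(I+M^{\top}M)^{-1/2}\ge(2e)^{-D/2}$. Moreover, $Q_i$ lies both in $\sqrt DE$ and in $\sum_{a\in T_i}[-v_a/2,v_a/2]$.

Put $Q=(Q_1+\dots+Q_q)/q$. Then $Q\subset\sqrt DE$, and $\vol Q\ge(2e)^{-D/2}$ by the Brunn-Minkowski inequality. Since $\int e^{-\pi|y|^2}dy=1$, we have $\vol(\sqrt DE)\le e^{\pi D}$. Take a maximal family of disjoint translates of $Q/2$ with centres in $\sqrt DE$. They lie in $\frac32\sqrt DE$, so there are at most $3^De^{\pi D}(2e)^{D/2}\le200^D$ of them. The translates of $Q$ with the same centres cover $\sqrt DE$.

Finally, $c+qQ\subset Z(T\setminus T_0)$, where $c$ is the centre of this zonotope. As $c$ lies in the span of $T_0$, there is $y\in Z(T_0)$ such that $z_0=c+y$ is an integer combination of the vectors of $T_0$.
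\end{proof}

\subsection{Choosing the subspace}

For a symmetric convex body $K$, a lattice $\Lambda$ of full rank and a rational subspace $W$, write
$$\delta(K,\Lambda,W):=\frac{\vol(K\cap W)}{\det(\Lambda\cap W)}.$$
This does not depend on the Euclidean structure. Only finitely many $W$ have $\delta\ge1$, and $\{0\}$ is one of them, so $\delta$ attains its maximum.

\begin{fact}\label{fact:densest}
In dimension at most $D$, if $W$ maximizes $\delta(K,\Lambda,\cdot)$, then $\tau(K\cap W)+(\Lambda\cap W)=W$.
\end{fact}

\begin{proof}
Let $P$ be an orthogonal projection of $W$ with rational kernel $W'$. By Brunn's theorem, $\vol(K\cap W)\le\vol(K\cap W')\vol P(K\cap W)$. Also $\det(\Lambda\cap W)=\det(\Lambda\cap W')\det P(\Lambda\cap W)$. Maximality now gives $\vol P(K\cap W)\ge\det P(\Lambda\cap W)$, and Theorem \ref{thm:RR} applies in $W$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Lambda\subset\Gamma$ be lattices of full rank in a real space of dimension at most $D$, such that $\Gamma/\Lambda$ is an $\F_p$-vector space of dimension at most $d$. Let $K$ be a symmetric convex body and $E$ an ellipsoid. Assume that $\rho E$ is covered by $200^D$ translates of $K$, where $\tau\le\rho\le\tau p/\sqrt D$. Then there is a rational subspace $W$ such that
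\begin{itemize}
\item $(K\cap W)+(\Lambda\cap W)=W$;
\item $\Gamma\cap E$ meets at most $(C_1\tau^2p/\rho)^d$ cosets of $W$, where $C_1$ is absolute.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ maximize $\delta(K/\tau,\Lambda,\cdot)$. The first assertion is Fact \ref{fact:densest}. We denote images in the quotient by $W$ with a bar, and put $M=\tau p/\rho\ge\sqrt D$.

Let $U\supset W$ be rational and let $u=\dim\bar U$. Theorem \ref{thm:classical}(c), applied in $U$, gives
$$\delta(\bar K/\tau,\bar\Lambda,\bar U)\le2^D\,\frac{\delta(K/\tau,\Lambda,U)}{\delta(K/\tau,\Lambda,W)}\le2^D.$$
The covering hypothesis passes to the quotient, so $\rho^u\vol(\bar E\cap\bar U)\le200^D\vol(\bar K\cap\bar U)$ by Brunn's theorem. The group $(\bar\Gamma\cap\bar U)/(\bar\Lambda\cap\bar U)$ is a subquotient of $\Gamma/\Lambda$ with $u$ generators, so its order is at most $p^{\min(u,d)}$. As $\tau\le\rho$, we obtain
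\begin{equation}\label{eq:sections}
\delta(\bar E,\bar\Gamma,\bar U)\le400^D(\tau/\rho)^up^{\min(u,d)}\le400^DM^{\min(u,d)}.
\end{equation}

Now let $\bar U$ maximize the left hand side of \eqref{eq:sections}. By Fact \ref{fact:densest}, $\tau(\bar E\cap\bar U)$ contains a measurable fundamental domain of $\bar\Gamma\cap\bar U$. Its translates by the points of $\bar\Gamma\cap\bar U\cap2\bar E$ are disjoint and lie in $3\tau(\bar E\cap\bar U)$. So there are at most $(3\tau)^u\delta(\bar E,\bar\Gamma,\bar U)$ such points. Taking differences, we see that this also bounds the number of points of $\bar\Gamma\cap\bar E$ in any coset of $\bar U$.

To count the cosets, make $\bar E$ the unit ball, and let $\omega_u$ be the volume of the unit ball of $\R^u$. If $y\in\bar\Gamma\setminus\bar U$ has distance $\lambda$ from $\bar U$, then comparing $\bar U$ with $\bar U+\R y$ gives
$$\lambda\ge\frac{\omega_{u+1}}{\omega_u}=\int_{-1}^1(1-t^2)^{u/2}dt\ge\frac2{\sqrt D}\Big(1-\frac1D\Big)^{(D-1)/2}\ge\frac1{\sqrt D}.$$
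By packing balls in $\bar U^\perp$, the set $\bar\Gamma\cap\bar E$ meets at most $(3\sqrt D)^{D-u}$ cosets of $\bar U$. Since $M\ge\sqrt D$ and $D=d+16$, it follows that
$$|\bar\Gamma\cap\bar E|\le(3\sqrt D)^{D-u}(3\tau)^u400^DM^{\min(u,d)}\le(1200\tau)^DD^8M^d\le(C_1\tau M)^d.\qedhere$$
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:partition}}

Since $\ell\ge1$, we have $p\ge(\kappa/\alpha)^{d+1}$. We apply Theorem \ref{thm:structure} to $\hat A$, with $r=D$, $k=\alpha p/4$ and $N=p^{d+1}$. The condition to be checked is
$$\alpha p^{16/(d+17)}\ge4C_0(d+17)^4.$$
Put $\theta=16(d+1)/(d+17)$. Then $\theta\ge1$, so the left hand side is at least $\kappa^\theta$. As $\theta\ge8$ for $d\ge15$, the condition holds for all $d$ once $C$ is large.

We obtain $A=A_0\cup A'$ with $|A_0|\le\alpha p/4$, and an exact model $(H,\varphi,v)$ of $\hat A'$ of rank $s\le D$. Let $\sigma$ be the linear form on $\R^s$ which extends the $\Z$-coordinate of $\varphi$. As $H\subset\F_p^d$, we have $\sigma(v_a)=1$ for all $a\in A'$.

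Peel with $q=\lfloor\alpha p/(8D)\rfloor$. For large $C$ we have $\alpha p\ge\kappa^2\ge64D\tau$, so
$$q\ge\alpha p/(16D)\ge4\tau,\qquad|T|\le2Dq\le\alpha p/4.$$
We claim that there is a subspace $H'\subset\F_p^d$ such that $t^\ast(A_0\cup T)$ contains a translate of $H'$ for some $t\ge0$, while $A'\setminus T$ meets at most $(\kappa/\alpha)^d$ cosets of $H'$. If $A'=T$ we take $H'=H$.

Otherwise let $V,E,Q,z_0$ be given by Lemma \ref{lem:ellipsoid}, and put
$$V_0=V\cap\ker\sigma,\quad\Gamma=\Z^s\cap V_0,\quad\Lambda_0=\Gamma\cap\varphi^{-1}(H),\quad K=qQ\cap V_0,\quad E_0=2E\cap V_0.$$
The group $\Gamma/\Lambda_0$ embeds in $\F_p^d/H$. The intersection of $V_0$ with a translate of $Q$ lies in a translate of $2Q\cap V_0$. Hence $\rho E_0$ is covered by $200^D$ translates of $K$, where $\rho=q\sqrt D/4$. We have $\tau\le\rho\le p/\sqrt D$, so Lemma \ref{lem:count} provides a subspace $W\subset V_0$.

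Lemma \ref{lem:quotient}, with $F=K\cap W$, shows that some $t^\ast(A_0\cup T)$ contains a translate of $H'=H+\varphi(\Z^s\cap W)$. Fix $a_0\in A'\setminus T$. The vectors $v_a-v_{a_0}$ with $a\in A'\setminus T$ lie in $\Gamma\cap E_0$, and terms whose vectors agree modulo $W$ agree modulo $H'$. So the number of cosets of $H'$ met by $A'\setminus T$ is at most
$$(C_1\tau^2p/\rho)^d\le(64C_1\tau^2\sqrt D/\alpha)^d\le(\kappa/\alpha)^d.$$
This proves the claim.

In each of these cosets, form as many blocks of size $\ell$ as possible. At most $\ell(\kappa/\alpha)^d\le\alpha p/\kappa$ terms are left over. Together with $A_0\cup T$ they make up the exceptional part, which has at most $\alpha p$ terms. This gives (P1) and (P2) for $H'$, and also (P3) if $t\ge1$. If $t=0$, then $H'=\{0\}$. The exceptional part is non-empty, because $T\neq\emptyset$ whenever $A'\ne\emptyset$, so in this case (P3) holds with $m=1$. \qed

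\section{Proof of Theorem \ref{thm:char}}\label{sec:char}

We start with (ii). Put $X=p^{d/(d+1)}$ and $k_1=C'd^4X$, where $C'$ is a large constant. We apply Theorem \ref{thm:structure} to $\hat A$, with $k_1$ in place of $k$, with $r=d+1$, and with $N=2k_1p^d=2C'd^4X^{d+2}$. This is allowed because $N^{1/(d+2)}=O(C'^{1/3}X)$. We obtain $A=A_0\cup A'$ and an exact model of $\hat A'$ of rank $s\le d+1$. Below, $O(d^2X)$ further terms are moved to $A_0$. So for large $C$ we have $|A_0|\le k<|A|$ throughout, and $A'$ is never empty.

The $\Z$-coordinate of $\varphi$ equals $1$ on each $v_a$. After a change of basis we may assume that it is the last coordinate of $\Z^s$, and write $v_a=(v_a',1)$. Let $j\le\min\{s-1,d\}$ be the dimension of the image of $\Z^{s-1}\times\{0\}$ in $\F_p^d/H$.

{\bf Case 1.} $j<s-1$. Peel with $q=\lceil6X\rceil$. We have $s\ge2$ and $p^j\le X^{j+1}\le X^{s-1}$. So the number of cosets of $H$ in $R(T)$ is at most
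$$p^j(|T|+1)\le X^{s-1}(2s+1)q<q^s.$$
By Lemma \ref{lem:reduce} we can move $T$ to $A_0$ and lower the rank. We then start again with the new model. This happens at most $d$ times, at a cost of $O(dX)$ terms each time.

{\bf Case 2.} $j=s-1$. The images of the first $s-1$ basis vectors are independent in $\F_p^d/H$. Extend them to a basis, and let $\pi:\F_p^d\to\F_p^n$ be the resulting coordinate map, with kernel $H$. Write $\varphi(0,\dots,0,1)=(g,1)$ and let $c\in\Z^n$ reduce to $\pi(g)$. The vectors $(v_a',0)+c\in\Z^n$ form a lift of $A'$.

Let $(x,t)$ be the translation in the definition of exactness. It lies in $\Sigma(\hat A_0)$, so $0\le t\le k$. Put $m'=m-t$. For our lift, each lattice point of $Z_{m'}(A')$ has the form $(z,0)+m'c$, where $(z,m')$ is a lattice point of the zonotope of the model. If these points met every residue class, then $R(\hat A')$ would contain $\F_p^d\times\{m'\}$, and exactness would give $m^\ast A=\F_p^d$. Thus $A'$ is geometrically $m'$-incomplete, and (ii) is proved.

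\vskip2mm
We turn to (i), which is trivial for the empty sequence. Delete one term $a_0$ from $A$, and call the rest $B$. Then $a_0+\Sigma(B)\subset S_A$, so $\Sigma(B)\ne\F_p^d$. Adjoin $|B|+4k$ new zero terms to $B$. The result is $m$-incomplete for $m=|B|+2k$. By (ii), after at most $k$ deletions it has a lift for which the lattice points of $Z_{m'}$ miss a residue class.

Let $B'$ be what is left of $B$. We have $m'\ge|B'|$, and at least $m'$ of the new zeros are left. Their vectors lie in $p\Z^n$. Assign to each $a\in B'$ its own new zero $0_a$, and lift $B'$ by the vectors $v_a-v_{0_a}$. Give $a$ weight $\lambda_a$, give $0_a$ weight $1-\lambda_a$, and give weight $1$ to $m'-|B'|$ other new zeros. This shows that a translate of $Z(B')$ by a vector of $p\Z^n$ lies in $Z_{m'}$. So $B'$ is geometrically incomplete. We have deleted at most $k+1$ terms of $A$, and increasing $C$ finishes the proof. \qed

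\section{Proofs of Theorems \ref{thm:blocks} and \ref{thm:sharp}}\label{sec:examples}

\subsection{Proof of Theorem \ref{thm:blocks}}

Let $A$ consist of $n=\lfloor\alpha p\rfloor+1\le2\alpha p$ terms from the box $\{0,\dots,M-1\}^d$, with no point used more than $\lceil n/M^d\rceil$ times. We show that $\Sigma(A)$ contains no affine subspace of dimension $j$. In particular $A$ is incomplete.

Such a subspace projects onto $\F_p^j$ for some choice of $j$ coordinates. In these coordinates the terms of $A$ are integer vectors of length at most $M\sqrt j$. Let $Z\subset\R^j$ be their zonotope. The volume of a zonotope in $\R^j$ is the sum of the absolute determinants of the $j$-element subsets of its generators. So by Hadamard's inequality,
$$|Z\cap\Z^j|\le\vol(Z+[0,1]^j)\le\frac{(nM\sqrt j+j)^j}{j!}\le\Big(\frac{ep}6+e\Big)^j<p^j,$$
and the projection of $\Sigma(A)$ is not all of $\F_p^j$.

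Thus (P3) forces $\dim H<j$. The points of a coset of $H$ are determined by $\dim H$ of their coordinates, so the coset contains at most $M^{j-1}$ points of the box. Since $|A|>\alpha p$, there is at least one block, and hence $\ell\le M^{j-1}\lceil n/M^d\rceil$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

The sums of our sequence will fill a torus of dimension $r+1$, apart from one small hole. A model of rank $r$ has to ignore some direction, and moving in that direction closes the hole. Implied constants depend only on $r$, and $p$ tends to infinity.

{\bf The torus.} Put $n=r+1>d$ and $X=p^{d/n}<p$. A random homomorphism $\psi:\Z^n\to\F_p^d$ is surjective with probability $1-o(1)$. The expected number of non-zero $z\in\ker\psi$ with $\|z\|_\infty\le X/4$ is at most $(X/2+1)^n/p^d<1/2$. Fix a surjective $\psi$ with no such $z$. Its kernel $\Lambda$ has determinant $X^n$. By Mahler's compactness theorem, $\Lambda=L\Z^n$ for a linear map $L$ with $\|L\|\le C_2X$ and $\|L^{-1}\|\le C_2/X$, where $C_2=O(1)$.

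Let $\mathcal B$ be the Euclidean unit ball, $\rho=\sqrt n/2$ and $\Omega=(\frac12,\dots,\frac12)+\Z^n$. Every point outside $\Omega$ has distance less than $\rho$ from $\Z^n$. By compactness, there is $0<\gamma<\rho/6$ such that every point at distance at least $1/8$ from $\Omega$ lies in $\Z^n+(\rho-6\gamma)\mathcal B$. The ball is a limit of zonotopes, so we can fix $f_1,\dots,f_J$, depending only on $n$, with
$$(\rho-4\gamma)\mathcal B\subset Z_0:=\sum_{i=1}^J[-f_i,f_i]\subset(\rho-3\gamma)\mathcal B.$$
Note that $J\ge n$. Put $f=\sum f_i$ and $\eta=\gamma/(2JC_2)$.

{\bf The sequence.} Let $k=\lfloor c_1\min\{X,(hX^n)^{1/(n+1)}\}\rfloor$, where $c_1$ is a small constant. Then $k\gg X^{2/3}$. For each $i\le J$ we choose $k$ pairs $u,u+e_j$ of integer vectors within distance $\eta X/k$ of $Lf_i/k$. Here $e_j$ is the standard basis vector with $j\equiv i\pmod n$.

This can be done greedily so that no vector is used more than $h$ times. Indeed, the radius $\eta X/k\ge\eta/c_1$ is large, so each of these balls contains $\gg(\eta X/k)^n\ge\eta^nc_1^{-n-1}k/h$ disjoint pairs of the required kind. On the other hand, at most $2Jk/h$ vectors are ever used $h$ times.

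Let $U$ be the resulting sequence of $2Jk$ vectors, and let $A=\psi(U)$. The largest absolute value $\Delta$ of a coordinate in $U$ satisfies $\Delta=O(X/k)=o(k)$. In particular distinct vectors of $U$ have distinct images, and $A$ has multiplicities at most $h$.

By construction, $L^{-1}Z(U)$ is within Hausdorff distance $2JC_2\eta=\gamma$ of $f+Z_0$. It therefore lies in $f+(\rho-2\gamma)\mathcal B$. Choose $z\in\Z^n$ with $L^{-1}z-f$ within distance $\gamma$ of $\Omega$. Then $z+\Lambda$ misses $Z(U)$, so $\psi(z)\notin\Sigma(A)$.

{\bf After the deletion.} Let $A'$ be obtained by deleting at most $c_2k$ terms, where $c_2$ is a small constant. For each $j\le n$, set aside $2n\Delta+1$ intact pairs with difference $e_j$. Call one of them {\it special}, with terms $a_j$ and $b_j=a_j+\psi(e_j)$, and call the others {\it auxiliary}. The sums of one vector from each auxiliary pair form a box $y_0+\{-n\Delta,\dots,n\Delta\}^n$.

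Let $U'$ consist of the vectors which are neither deleted nor set aside. It omits at most $(c_2+o(1))k$ vectors $u$ of $U$, each with $|L^{-1}u|=O(1/k)$. For small $c_2$, the set $L^{-1}Z(U')$ is therefore within distance $2\gamma$ of $f+Z_0$. Comparing support functions, we see that it contains $f+(\rho-6\gamma)\mathcal B$.

Call $z\in\Z^n$ {\it good} if $L^{-1}z-f$ has distance at least $1/8$ from $\Omega$. If $z$ is good, then $z+\Lambda$ meets $Z(U')$. By Fact \ref{fact:round}, a lattice point of $Z(U')$ differs from a subsequence sum of $U'$ by at most $n\Delta$ in each coordinate. Using the auxiliary pairs, we conclude that
\begin{equation}\label{eq:good}
\psi(y_0+z)\text{ is a sum of non-special terms of $A'$ for every good }z.
\end{equation}

{\bf Closing the hole.} Let $(H,\varphi,v)$ be a model of $A'$ of rank at most $r=n-1$. There is a non-zero $w\in\R^n$ with $\sum_jw_j(v_{b_j}-v_{a_j})=0$. For real $\theta$, let $y(\theta)\in\Z^n$ have coordinates $\lceil\theta w_j\rceil$, and put $\lambda_j=\lceil\theta w_j\rceil-\theta w_j\in[0,1)$. Then
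$$\sum_jv_{a_j}+\sum_j\lceil\theta w_j\rceil(v_{b_j}-v_{a_j})=\sum_j\big((1-\lambda_j)v_{a_j}+\lambda_jv_{b_j}\big)$$
is a lattice point of the zonotope of the special terms. Its image under $\varphi$ is congruent to $\sum a_j+\psi(y(\theta))$ modulo $H$. Together with \eqref{eq:good}, this gives
$$\sum_ja_j+\psi(y_0+y(\theta)+z)\in R(A')\qquad\text{for all $\theta$ and all good }z.$$

It remains to write an arbitrary $z'\in\Z^n$ as $y(\theta)+z$ with $z$ good. If $z'$ is good, take $\theta=0$. Otherwise $L^{-1}z'-f$ is within $1/8$ of some $\omega\in\Omega$. Choose $\theta$ with $|L^{-1}(\theta w)|=1/2$. Then the distance from $L^{-1}(z'-y(\theta))-f$ to $\omega$ lies between $3/8-o(1)$ and $5/8+o(1)$. Distinct points of $\Omega$ are at least $1$ apart, so $z'-y(\theta)$ is good. As $\psi$ is surjective, $R(A')=\F_p^d$. \qed

\end{document}
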